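\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Liou}{\mathcal{L}}
\newcommand{\Cb}{\mathcal{C}_{\mathrm{bd}}}
\newcommand{\ML}{\mathcal{ML}_{\mathrm{bd}}}
\newcommand{\PML}{\mathcal{PML}_{\mathrm{bd}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\QD}{QD}
\DeclareMathOperator{\Aut}{Aut}

\title[Harmonic maps and the Thurston bordification]
{The harmonic maps bordification of Teichm\"uller spaces for arbitrary hyperbolic Riemann surfaces}
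\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For closed surfaces (Wolf) and punctured surfaces (Sakai), Hopf differentials of harmonic maps identify the Thurston compactification with a closed ball of quadratic differentials. We prove this for every hyperbolic Riemann surface, with the Thurston bordification of Bonahon and \v{S}ari\'c in place of the compactification. The universal Teichm\"uller space is included. Along the way we prove a Hubbard--Masur theorem for bounded quadratic differentials and bounded measured laminations. We also compare hyperbolic lengths with intersection numbers, with an error that is independent of the surface and of optimal order.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\D/\Gamma$ be a Riemann surface with complete conformal hyperbolic metric $\sigma$. We assume nothing about its topology, area or injectivity radius. Let $\Teich(X)$ be its quasiconformal Teichm\"uller space, and let $\QD(X)$ be the Banach space of holomorphic quadratic differentials $q$ on $X$ with
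\[
 \|q\|=\sup_X |q|/\sigma<\infty .
\]
Each point of $\Teich(X)$ has a unique quasiconformal harmonic representative, and taking its Hopf differential gives a homeomorphism $\Phi\colon\Teich(X)\to\QD(X)$. This is due to Wolf \cite{Wol89} for closed surfaces and to Lohkamp \cite{Loh91} for punctured ones. In general it combines work of Wan, Li--Tam and Tam--Wan \cite{Wan92,LT93,TW95} with Markovic's proof of the Schoen conjecture \cite{Mar17}. The map
\[
 \psi(\rho)=\frac{\Phi(\rho)}{1+\|\Phi(\rho)\|}
\]
thus identifies $\Teich(X)$ with the open unit ball of $\QD(X)$. We call the closed unit ball, with the norm topology, the \emph{harmonic maps bordification} $\overline{\Teich^{\mathrm{harm}}}(X)$.

A second boundary comes from hyperbolic geometry. Using geodesic currents, Bonahon and \v{S}ari\'c \cite{BS21} constructed the \emph{Thurston bordification}
\[
 \overline{\Teich^{\mathrm{Th}}}(X)=\Teich(X)\cup\PML(X),
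\]
whose boundary points are the projective classes of bounded measured laminations. Its topology comes from the uniform weak* topology on currents. It is not compact when $\Teich(X)$ has infinite dimension.

The harmonic maps boundary is known to agree with Thurston's when $X$ is closed, by Wolf \cite{Wol89}, and when $X$ is a closed surface minus finitely many points, by Sakai \cite{Sak23}. We remove the finiteness assumption.

\begin{mainthm}
For every hyperbolic Riemann surface $X$, the map $\psi$ extends to a homeomorphism
$\overline{\Teich^{\mathrm{Th}}}(X)\to\overline{\Teich^{\mathrm{harm}}}(X)$.
Its inverse sends a differential $q$ of norm one to the projective class of the measured lamination $\beta q$ obtained by straightening the vertical foliation $F_v(4q)$.
\end{mainthm}

The proofs in \cite{Wol89,Sak23} have two ingredients, and both need to be replaced. The first is the Hubbard--Masur theorem \cite{HM79}, which matches the two boundaries. \v{S}ari\'c extended that theorem to \emph{integrable} differentials on arbitrary surfaces, which realize exactly the foliations of finite Dirichlet integral \cite{Sar1,Sar2,Sar3}. See also Hakobyan--\v{S}ari\'c \cite{HS18} on the disk and Sagman--\v{S}ari\'c \cite{SS26} on pairs of foliations. A sufficient condition for a non-integrable differential to define a bounded lamination is given in \cite{Sar1}. In general, integrable differentials do not realize all bounded laminations. We show that bounded differentials do.

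\begin{thmA}
For every nonzero $q\in\QD(X)$, all but countably many vertical trajectories of its lift to $\D$ have two distinct endpoints on the circle. Straightening them defines a homeomorphism $\beta$ from $\QD(X)$ onto the space $\ML(X)$ of bounded measured laminations.
\end{thmA}

The second ingredient is an inequality
\[
 i(F_v(4q),[\gamma])\le \ell_\rho([\gamma])\le k_0\, i(F_v(4q),[\gamma])+\eta,
 \qquad q=\Phi(\rho),
\]
for a fixed simple closed curve on a fixed surface of finite type. As $\|q\|\to\infty$, one has $k_0\to1$, while $\eta\|q\|^{-1/2}$ tends to zero in \cite{Wol89} and to an arbitrarily small constant in \cite[Theorem 4.1]{Sak23}. These constants come from the compactness of the unit sphere of $\QD(X)$, which is not available here. Our substitute has $k_0=1$ and an explicit error.

\begin{thmB}
There is a universal constant $C$ such that, for every $X$, every $\rho\in\Teich(X)$ with $q=\Phi(\rho)$, and every closed geodesic $\gamma$ on $X$,
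\[
 0\le \ell_\rho([\gamma])-i(F_v(4q),[\gamma])\le C\log^2(2+\|q\|)\,\ell_\sigma(\gamma).
\]
The factor $\log^2(2+\|q\|)$ cannot be replaced by a function that is $o(\log^2\|q\|)$, even if $X$ is only allowed to range over surfaces of finite type.
\end{thmB}

We deduce Theorem B from an estimate for distances in the universal cover (Theorem~\ref{thm:fund}). Convergence of rescaled distances along a fixed ray was studied in \cite{Sak24} for targets with geodesic boundary or crowns. The harmonic maps there are not quasiconformal, and that setting is not covered here.

Here is the plan of the proof. Section~\ref{sec:length} uses staircase paths, as in \cite{Wol89,Sak23}, and Minsky's exponential estimate \cite{Min92}. The number of steps of the staircase is controlled by approximating $q$ locally by a polynomial of degree $O(\log\|q\|)$. In Section~\ref{sec:ident}, a barrier for Lipschitz subharmonic functions lets us pass from distances in the disk to currents on its boundary. We then prove that $\beta$ is injective by comparing two maps to one $\R$-tree, as Wolf \cite{Wol96} did for closed surfaces. Their distance need not attain its supremum, so we move the base point and take a limit, in the manner of Benoist--Hulin \cite{BH21}. A normal families argument finally matches the norm topology with the uniform weak* topology.

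Throughout, $C$ and $c$ denote positive universal constants that may change from line to line, and $C_\delta$ depends only on $\delta$.

\section{Background}

\subsection{Harmonic maps}

Write $\sigma=4(1-|z|^2)^{-2}|dz|^2$ on $\D$, and regard $\QD(X)$ as the $\Gamma$-invariant subspace of $\QD(\D)$. For an orientation-preserving harmonic diffeomorphism $h$ of $(\D,\sigma)$, put
\[
 H=\frac{\sigma(h)}{\sigma}|h_z|^2,\qquad
 L=\frac{\sigma(h)}{\sigma}|h_{\bar z}|^2,\qquad
 q=\sigma(h)\,h_z\overline{h_{\bar z}}\,dz^2 .
\]
The \emph{Hopf differential} $q$ is holomorphic, $HL=|q|^2/\sigma^2$, and $L<H$. Moreover $h^*\sigma=q+\bar q+(H+L)\sigma\le4H\sigma$. In any conformal coordinate, $A=H\sigma$ satisfies the Bochner equation
\begin{equation}\label{eq:bochner}
 \Delta\log A=2A-2|q|^2/A .
\end{equation}

\begin{theorem}\label{thm:harm}
\begin{enumerate}
\item (Wan \cite{Wan92}) Such a map $h$ is quasiconformal if and only if $\|q\|<\infty$. Every $q\in\QD(\D)$ is the Hopf differential of a quasiconformal harmonic diffeomorphism $h_q$ of $\D$. It is unique up to postcomposition by $\Aut(\D)$, and it satisfies $H\ge1$.
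\item (Li--Tam \cite{LT93}, Markovic \cite{Mar17}) Every quasisymmetric homeomorphism of $S^1$ is the boundary map of exactly one quasiconformal harmonic diffeomorphism of $\D$.
\end{enumerate}
\end{theorem}

The space $\Teich(X)$ consists of the quasisymmetric homeomorphisms that conjugate $\Gamma$ into $\Aut(\D)$, modulo postcomposition by $\Aut(\D)$. By the two uniqueness statements, $\Phi\colon\Teich(X)\to\QD(X)$ is a bijection. We represent $\Phi^{-1}(q)$ by the hyperbolic metric $\rho_q=h_q^*\sigma$.

Away from the zeros of $q$ there are \emph{natural coordinates} $\zeta=\xi+i\eta$ with $q=d\zeta^2$. \emph{Flat length} $\ell_{|q|}$ is length with respect to $|d\zeta|$. The function $w=\log(H\sigma/|q|)$ is positive, and in natural coordinates
\begin{equation}\label{eq:natural}
 \Delta w=4\sinh w,\qquad \rho_q=4\,d\xi^2+4\sinh^2(w/2)\,|d\zeta|^2 .
\end{equation}
The foliation $F_v(4q)$ has transverse measure $2|d\xi|$. The intersection number $i(F_v(4q),[\gamma])$ is the infimum of $\int2|d\xi|$ over the free homotopy class $[\gamma]$.

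\subsection{The Thurston bordification}

Let $G$ be the space of unoriented geodesics of $\D$, that is, of unordered pairs of distinct points of $S^1$. A \emph{geodesic current} on $X$ is a $\Gamma$-invariant Radon measure on $G$. For $f\in C_c(G)$ set
\[
 \|\alpha\|_f=\sup_{\phi\in\Aut(\D)}\Bigl|\int_G f\circ\phi\,d\alpha\Bigr| .
\]
The currents for which all these seminorms are finite form the space $\Cb(X)$ of \emph{bounded} currents. The seminorms define its \emph{uniform weak* topology}. The subspace $\ML(X)$ consists of the bounded currents whose support contains no two crossing geodesics.

Normalize the Liouville measure on $G$ by the Crofton formula: the geodesics separating $x$ from $y$ have mass $d_\sigma(x,y)$. Its pullback by the boundary map of $\rho\in\Teich(X)$ is the \emph{Liouville current} $\Liou(\rho)$. It has full support. Four points of $S^1$ cut out four arcs, and hence two boxes $Q,Q^\perp$ of geodesics joining opposite arcs. These satisfy
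\begin{equation}\label{eq:box}
 e^{-\Liou(\rho)(Q)}+e^{-\Liou(\rho)(Q^\perp)}=1
\end{equation}
(see \cite{Bon88}).

\begin{theorem}[Bonahon--\v{S}ari\'c \cite{BS21}]\label{thm:BS}
The space $\Cb(X)$ is metrizable, and $\Liou\colon\Teich(X)\to\Cb(X)$ is a topological embedding. A current lies in $\ML(X)$ if and only if it is a limit in $\Cb(X)$ of currents $t_n\Liou(\rho_n)$ with $\rho_n\in\Teich(X)$ and $0<t_n\to0$.
\end{theorem}

The Thurston bordification is the image of $\Liou(\Teich(X))\cup(\ML(X)\setminus\{0\})$ in the quotient space $(\Cb(X)\setminus\{0\})/\R_{>0}$.

\subsection{Leaves and dual trees}\label{sec:trees}

Let $0\ne q\in\QD(\D)$. Horizontal and vertical arcs are always taken to be free of zeros. If a Jordan polygon made of such arcs has interior angles $\vartheta_j$ and encloses $n$ zeros, counted with multiplicity, then the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
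 \sum_j(\pi-\vartheta_j)=2\pi+n\pi .
\end{equation}
A \emph{leaf} is a vertical trajectory neither of whose rays runs into a zero. Only countably many vertical trajectories are not leaves. A leaf meets each horizontal arc at most once and is a properly embedded line in $\D$. These are classical consequences of \eqref{eq:GB}; see \cite[\S\S14, 19]{Str84}. In particular a leaf has two \emph{sides}.

Countably many horizontal arcs suffice to meet all leaves. They make the set of leaves a standard Borel space, on which $2|d\xi|$ defines a $\sigma$-finite measure $m_q$ without atoms. Put
\[
 i_q(x,y)=m_q\{\text{leaves separating $x$ from $y$}\},\qquad i_0=0 .
\]
This is a pseudometric. For a piecewise smooth path $\gamma$ from $x$ to $y$,
\begin{equation}\label{eq:lower}
 i_q(x,y)\le m_q\{\text{leaves meeting }\gamma\}\le\int_\gamma2|d\xi|\le\ell_{\rho_q}(\gamma).
\end{equation}
The first two inequalities are equalities for a horizontal arc. They also show that $i_q\le2\|q\|^{1/2}d_\sigma$.

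Call two functions $\chi,\chi'\colon Y\to\{0,1\}$ \emph{nested} if $(\chi,\chi')$ omits one of its four possible values.

\begin{lemma}\label{lem:tree}
Let $(\chi_s)$ be a measured family of pairwise nested functions on a set $Y$, and suppose that $d(x,y)=\int|\chi_s(x)-\chi_s(y)|\,ds$ is always finite. Then there is a map $u$ from $Y$ to an $\R$-tree $T$ with $d_T(u(x),u(y))=d(x,y)$.
\end{lemma}

\begin{proof}
Given four points, consider the three sums $d(x_1,x_2)+d(x_3,x_4)$, etc., one for each way of pairing them. A function $\chi_s$ that separates the two pairs of a pairing contributes $0$ to the corresponding sum and $2$ to the other two. Any other $\chi_s$ contributes equally to all three. By nestedness, at most one pairing is separated by members of the family. So the two largest sums are equal. This four-point condition characterizes subspaces of $\R$-trees \cite[Chapter 2]{Chi01}.
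\end{proof}

Since leaves are disjoint, the indicator functions of their sides are nested. So there is a map $u$ from $\D$ to an $\R$-tree $T$ with $d_T(u(x),u(y))=i_q(x,y)$. We call any such map a \emph{collapsing map} of $q$. It is constant on vertical arcs, and it maps each horizontal arc, with length element $2|d\xi|$, isometrically onto a segment.

For $o\in T$, the function $b=d_T(u,o)$ has the form $|2\xi-c_1|+c_2$ near each point where $q\neq0$. Isolated points are removable for continuous subharmonic functions. Therefore
\begin{equation}\label{eq:hopf}
 b\text{ is subharmonic on }\D,\qquad (b_z)^2dz^2=q\quad\text{almost everywhere}.
\end{equation}
Likewise, let $u_1,u_2$ be collapsing maps of $q_1,q_2$ into the same tree. Away from the zeros, $d_T(u_1,u_2)$ is locally a convex function of the pair of harmonic functions $(\xi_1,\xi_2)$. Hence it is subharmonic on $\D$.

\section{Lengths along harmonic maps rays}\label{sec:length}

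In this section $q\in\QD(\D)$ is nonzero, and
\[
 \rho=\rho_q,\qquad N=\log(2+\|q\|),\qquad R=N+2,\qquad \kappa=2e^{-N}.
\]
Since $N\ge\log2$, we have $1\le R\le CN$.

\subsection{Estimates for the holomorphic energy}

\begin{definition}
A point $z\in\D$ is \emph{deep} if there is a holomorphic map $F\colon\{|\zeta|<R\}\to\D$ with $F(0)=z$ and $F^*q=d\zeta^2$.
\end{definition}

The following estimates are essentially those of \cite{Wan92} and \cite[Lemma 3.3]{Min92}. We include the proof because we need universal constants.

\begin{lemma}\label{lem:energy}
\begin{enumerate}
\item $H\le1+\|q\|$. Hence $d_\rho\le2(1+\|q\|)^{1/2}d_\sigma$.
\item If $A$ solves \eqref{eq:bochner} on a Euclidean disk $B(z,r)$ on which $|q|\le M$, then $A(z)\le4r^{-2}+M$.
\item A path $\gamma$ of deep points satisfies $\ell_\rho(\gamma)\le\int_\gamma2|d\xi|+\kappa\,\ell_{|q|}(\gamma)$.
\end{enumerate}
\end{lemma}

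\begin{proof}
Let $U$ be a round disk compactly contained in the domain of $A$, with hyperbolic metric $\sigma_U$. Then $A/\sigma_U$ has an interior maximum. Since $\Delta\log\sigma_U=2\sigma_U$, at that point $A-|q|^2/A\le\sigma_U$, and so $A\le\sigma_U+|q|$. Thus
\[
 \sup_UA/\sigma_U\le1+\sup_U|q|/\sigma_U .
\]
Exhausting $\D$ or $B(z,r)$ by concentric disks gives (1) and (2).

At a deep point, pull back by $F$. By (2), $w\le\log5$ on $|\zeta|\le R-1$. We have $\Delta w\ge4w$. The function $\cosh(\sqrt2\xi)\cosh(\sqrt2\eta)$ solves $\Delta f=4f$ and is at least $\cosh(R-1)$ on $|\zeta|=R-1$. The maximum principle gives
\[
 w(0)\le\frac{\log5}{\cosh(R-1)}\le9e^{-R}.
\]
So $2\sinh(w/2)\le\kappa$ at deep points, and (3) follows from \eqref{eq:natural}.
\end{proof}

\subsection{Staircase paths}

\begin{prop}\label{prop:stair}
Let $x,y\in\D$ and $E=1+d_\sigma(x,y)$. There is a path from $x$ to $y$ of flat length at most $C\|q\|^{1/2}E$ that consists of at most $CNE$ pieces. Each piece is a horizontal arc of deep points, a vertical arc of deep points, or an arc of $\rho$-length at most $CR$.
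\end{prop}

\begin{proof}
After subdividing the geodesic from $x$ to $y$ and applying automorphisms of $\D$, it is enough to treat the case $|x|,|y|\le1/10$. We regard $q$ as a function of $z$.

\emph{Step 1: a polynomial approximation.}
On $|z|\le3/4$ we have $|q|\le C\|q\|$. So a Taylor polynomial of degree at most $CN$ differs from $q$ by at most $1$ on $|z|\le1/2$. Adding one of the constants $0,2,4$, we get a polynomial $P$ with
\[
 |P(x)|\ge1,\qquad|P(y)|\ge1,\qquad|q-P|\le5\quad\text{on }|z|\le1/2 .
\]
Let $z_j$ be its zeros, listed with multiplicity. Jensen's formula on $B(x,1/4)$, together with the bound on the degree, gives
\begin{equation}\label{eq:jensen}
 \sum_j\Bigl(1+\log^+\frac1{|x-z_j|}\Bigr)\le CN,
\end{equation}
and the same holds for $y$.

\emph{Step 2: a broken line.}
Put $\mu(z)=1+\sum_j|z-z_j|^{-1}$. In polar coordinates about $x$, the average of $\int_{[x,a]}|z-z_j|^{-1}|dz|$ over the disk $|a|\le1/10$ is seen to be at most
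\[
 C\int_{|z|\le1/10}\frac{d\mathrm{Area}(z)}{|z-x|\,|z-z_j|}
 \le C\Bigl(1+\log^+\frac1{|x-z_j|}\Bigr).
\]
By \eqref{eq:jensen}, there is an $a$ with $|a|\le1/10$ such that $\int\mu\,|dz|\le CN$ along the Euclidean broken line $[x,a]\cup[a,y]$. In particular this line avoids the $z_j$.

Set $r(z)=1/(100\mu(z))$. For $z'\in B(z,r(z))$ we have
\[
 \mu(z')\ge\mu(z)/2,\qquad|P(z')/P(z)-1|\le e^{1/100}-1 .
\]
Divide each of the two segments into steps, where the step starting at $z$ has length $r(z)/10$ and the last one may be shorter. A full step contributes at least $1/2000$ to $\int\mu\,|dz|$. So there are at most $CN$ steps.

\emph{Step 3: the pieces.}
Consider the step starting at $z$, and put $r=r(z)$ and $s=r|P(z)|^{1/2}$.

If $s\le10R$, then $|q|\le CR^2/r^2$ on $B(z,r)$. Lemma~\ref{lem:energy}(2) gives $A\le CR^2/r^2$ along the step, so its $\rho$-length is at most $CR$.

If $s>10R$, then $|P(z)|>10^6$, so $|q/P(z)-1|\le1/50$ on $B(z,r)$. There is then a natural coordinate on $B(z,r)$ with $\zeta(z)=0$ and $|\zeta'/\sqrt{P(z)}-1|\le1/50$. It is injective, its image contains $B(0,0.9s)$, and it maps the step into $B(0,0.2s)$. Replace the step by a horizontal arc followed by a vertical arc in $B(0,0.2s)$. All their points are deep.

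These replacements increase flat length by a factor of at most $\sqrt2$, and the broken line has flat length at most $C\|q\|^{1/2}$.
\end{proof}

\subsection{The fundamental inequality}

The staircase may backtrack in the dual tree. We remove the backtracking by taking shortcuts along leaves.

\begin{theorem}\label{thm:fund}
For all $q\in\QD(\D)$ and $x,y\in\D$,
\[
 0\le d_{\rho_q}(x,y)-i_q(x,y)\le C\log^2(2+\|q\|)\,(1+d_\sigma(x,y)).
\]
\end{theorem}

\begin{proof}
The case $q=0$ is trivial, and the lower bound is \eqref{eq:lower}. Let $\gamma$ be the path of Proposition~\ref{prop:stair}. Note that $\kappa\,\ell_{|q|}(\gamma)\le CE$. Let $u$ be a collapsing map and $o=u(x)$.

Cut each horizontal piece of $\gamma$ into at most two arcs on which $d_T(o,u)$ is monotone. From each such arc remove the subarc of flat length $2R+2$ at the end nearer to $o$, or the whole arc if it is no longer than that. Let $\alpha_1,\dots,\alpha_k$ be the closed arcs that are left, in their order along $\gamma$. Call the rest of $\gamma$ the \emph{remainder} $\gamma_0$. By Lemma~\ref{lem:energy}(3),
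\begin{equation}\label{eq:rem}
 k\le CNE,\qquad\ell_\rho(\gamma_0)\le CN^2E .
\end{equation}

\begin{claim*}
Suppose that $z\in\alpha_j$, $z'\in\alpha_l$, $j<l$ and $u(z)=u(z')$. Let $\gamma[z,z']$ be the part of $\gamma$ between these points. Then
\[
 d_\rho(z,z')\le CR+\kappa\,\ell_{|q|}(\gamma[z,z']).
\]
\end{claim*}

\begin{proof}
Because of the trimming, there are horizontal arcs $e,e'\colon[0,2R+2]\to\D$ of deep points, parametrized by flat length and starting at $z,z'$, along which $d_T(o,u)$ decreases. Both map onto the same initial part of $[u(z),o]$, so $u\circ e=u\circ e'$, and this map is injective. If the arcs meet, they do so at equal parameters and run in the same direction along one trajectory. Then $z=z'$ and there is nothing to prove. So assume that they are disjoint.

Corresponding endpoints of $e$ and $e'$ are at $i_q$-distance zero. Hence almost every leaf crossing $e$ also crosses $e'$, necessarily at the same parameter. Take two such leaves, with parameters in $(0,1)$ and $(2R+1,2R+2)$. With $e$ and $e'$ they bound a Jordan quadrilateral whose angles are $\pi/2$ or $3\pi/2$. By \eqref{eq:GB}, all the angles are $\pi/2$ and no zero is enclosed. So the quadrilateral is a flat rectangle.

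Let $V$ be its vertical segment from $e(R+1)$ to $e'(R+1)$. This segment is at flat distance more than $R$ from the vertical sides, and its endpoints are deep. So the inverse of a natural coordinate extends to the Euclidean $R$-neighborhood of the segment, and all points of $V$ are deep.

A leaf of $-q$ through an interior point of $V$ meets $V$ only once. It therefore misses $e$ and $e'$, and it separates $z$ from $z'$. Applying \eqref{eq:lower} to $-q$ gives $\ell_{|q|}(V)\le\ell_{|q|}(\gamma[z,z'])$. Now apply Lemma~\ref{lem:energy}(3) to the path $e[0,R+1]\cup V\cup e'[0,R+1]$.
\end{proof}

Travel along $\gamma$ from $x$ to $y$ with the following rule. While on $\alpha_j$, stop at the first point $z$, if there is one, such that $u(z)=u(z')$ for some $z'\in\alpha_l$ with $l>j$. Jump to $z'$ and continue from there by the same rule. There are at most $k$ jumps, and the parts of $\gamma$ that they skip do not overlap. By the claim, their total $\rho$-distance is at most $CkR+CE\le CN^2E$.

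Let $\alpha_j'$ be the part of $\alpha_j$ that is actually traveled. For $j<l$, the sets $u(\alpha_j')$ and $u(\alpha_l')$ share at most one point. So almost every leaf crosses the arcs $\alpha'_j$ at most once in total. Also, almost no leaf separates the two ends of a jump. Thus almost every leaf that crosses some $\alpha_j'$ either separates $x$ from $y$ or meets $\gamma_0$. By \eqref{eq:lower},
\[
 \sum_j\int_{\alpha_j'}2|d\xi|\le i_q(x,y)+\ell_\rho(\gamma_0).
\]
Adding up the arcs $\alpha_j'$, the remainder and the jumps, we get
\[
 d_\rho(x,y)\le i_q(x,y)+2\ell_\rho(\gamma_0)+\kappa\,\ell_{|q|}(\gamma)+CN^2E .
\]
By \eqref{eq:rem}, this proves the theorem.
\end{proof}

\subsection{Proof of Theorem B}

The lower bound follows from \eqref{eq:natural}. For the upper bound, regard $\gamma$ as an element of $\Gamma$ and take $x$ on its axis. Then $d_\sigma(x,\gamma^nx)=n\ell_\sigma(\gamma)$ and $d_\rho(x,\gamma^nx)/n\to\ell_\rho([\gamma])$. Applying \eqref{eq:lower} to lifts of representatives of $[\gamma]$ gives
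\[
 \limsup_{n\to\infty}i_q(x,\gamma^nx)/n\le i(F_v(4q),[\gamma]).
\]
So the upper bound follows from Theorem~\ref{thm:fund}.

We turn to optimality. For a large integer $k$, put
\[
 Z=\{0,i,2i,\dots,ki\}+k^2\mathbb Z[i],\qquad
 X_k=(\C\setminus Z)/k^2\mathbb Z[i],\qquad q_k=d\zeta^2 .
\]
Thus $X_k$ is a torus with $k+1$ punctures. Let $\gamma$ be the geodesic homotopic to the core of the embedded annulus $k<|\zeta|<k^2/2$. Then $\ell_\sigma(\gamma)\le C/\log k$. Curves running close to the segment $[0,ki]$ show that $i(F_v(4q_k),[\gamma])=0$.

Every $a\in Z$ is at distance $1$ from another point of $Z$. The standard lower bound for the hyperbolic metric of the twice punctured plane \cite{Hem79} therefore gives
\[
 \sigma(\zeta)^{1/2}\ge\frac{c}{|\zeta-a|\,(1+|\log|\zeta-a||)}\qquad(a\in Z).
\]
It follows that $\|q_k\|\le k^5$ for large $k$. Since $H\ge1$, it also follows that $w\ge\log\sigma\ge1$ within a universal distance $r_0$ of $Z$.

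Define $s>0$ by $s^2-s/r_0=5$, fix $a\in Z$, and put $f=e^{-s|\zeta-a|}$. We claim that $w\ge f$. Otherwise $f-w$ has a positive maximum, at a point at distance at least $r_0$ from $Z$. There $0<w<f\le1$, so $\Delta(f-w)\ge5f-4\sinh w>0$, a contradiction.

A curve homotopic to $\gamma$ lifts to a loop in $\C\setminus Z$ that winds around both $0$ and $ki$. So the loop meets the imaginary axis below $0$ and above $ki$. If it leaves the strip $|\xi|\le(\log k)/(2s)$, its $\rho$-length is at least $(\log k)/s$ by \eqref{eq:natural}. Otherwise it crosses the part $0\le\eta\le k$ of this strip, where $w\ge e^{-s}k^{-1/2}$. Its $\rho$-length is then at least $e^{-s}k^{1/2}$, again by \eqref{eq:natural}. Hence $\ell_\rho([\gamma])\ge c\log k$, and
\[
 \frac{\ell_\rho([\gamma])-i(F_v(4q_k),[\gamma])}{\ell_\sigma(\gamma)}\ge c\log^2k .
\]
The upper bound now forces $\|q_k\|\to\infty$. Since $\log k\ge\frac15\log\|q_k\|$, the proof is complete. \qed

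\section{The identification of the bordifications}\label{sec:ident}

\subsection{Endpoints of leaves}

Let $\omega(z,I)$ be the harmonic measure of an arc $I\subset S^1$ at $z\in\D$.

\begin{lemma}\label{lem:barrier}
Let $v\ge0$ be subharmonic on $\D$ and $\Lambda$-Lipschitz for $d_\sigma$. Suppose that $v$ vanishes near each point of an open arc $I$ with distinct endpoints. Then
\[
 v(z)\le\pi\Lambda\,(1-\omega(z,I))\qquad\text{whenever }\omega(z,I)\ge1/2 .
\]
\end{lemma}

\begin{proof}
Use the strip $\{x+iy:|y|<\pi/2\}$ with length element $|dz|/\cos y$, and let $I$ be its lower side. Then $\pi(1-\omega)=y+\pi/2$. Extended by zero, $v$ is continuous and subharmonic on $\{y<\pi/2\}$. In the strip,
\[
 v(x+iy)\le v(0)+\Lambda|x|+\Lambda\int_0^{|y|}\frac{dt}{\cos t}.
\]
The last term is integrable in $y$. So the mean value inequality on unit disks gives $v=O(1+|x|)$ uniformly for $y\le0$.

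For $\eps>0$, consider the subharmonic function
\[
 f=v-\Lambda(y+\pi/2)-\eps\bigl(x^2+9-(y-1)^2\bigr)\qquad(-\pi/2\le y\le0).
\]
It is negative on the lower side and tends to $-\infty$ as $|x|\to\infty$. If it is positive somewhere, its maximum is attained at a real point $x$. But the Lipschitz bound gives $f(x-it)-f(x)\ge2\eps t+O(t^2)>0$ for small $t>0$. Hence $f\le0$, and we let $\eps\to0$.
\end{proof}

Let $W$ be a leaf of $q$ and $U$ one of its sides. Let $v_U$ equal $d_T(u,u(W))$ on $U$ and $0$ elsewhere. This function is subharmonic by \eqref{eq:hopf}, is $2\|q\|^{1/2}$-Lipschitz, and is not identically zero.

The first half of the next proof is a variant of the classical argument against Koebe arcs (compare \cite{Mac63}).

\begin{prop}\label{prop:ends}
For $0\ne q\in\QD(\D)$, all but countably many leaves have two distinct endpoints on $S^1$.
\end{prop}

\begin{proof}
Suppose that a ray of a leaf $W$ has no endpoint. Along it $|z|\to1$, while a continuous branch of $\arg z$ has no finite limit. So there is an open sector $\Sigma\subset\C$ with vertex $0$ that is crossed from side to side by subarcs $\gamma_n$ of $W$ with $\max_{\gamma_n}|z|<\min_{\gamma_{n+1}}|z|\to1$. Let $\Sigma_n$ be the part of $\Sigma$ between $\gamma_n$ and $\gamma_{n+1}$.

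The function $v=d_T(u,u(W))$ is $O(1+|\log(1-|z|)|)$, so it is integrable for Euclidean area, and $\int_{\Sigma_n}v\to0$. Since $v$ vanishes on $W$, the function $v\mathbf 1_{\Sigma_n}$ is subharmonic on all of $\Sigma$. The mean value inequality on Euclidean disks of fixed radius in $\Sigma$ now shows that $u(z)\to u(W)$ as $z$ tends to any point of the open arc $\Sigma\cap S^1$.

Thus such leaves with different images in $T$ give disjoint open arcs, and there are only countably many images. Since $u$ is injective on horizontal arcs, there are only countably many such leaves.

Next suppose that both rays of a leaf end at the same point $a$. Then one of its sides $U$ has $\overline U\cap S^1=\{a\}$. Applying Lemma~\ref{lem:barrier} to $v_U$, with arcs increasing to $S^1\setminus\{a\}$, gives $v_U\equiv0$. This is a contradiction.
\end{proof}

From now on we discard the exceptional leaves. Define $\beta q$ to be the pushforward of $m_q$ to $G$ by the endpoint map, and put $\beta0=0$. As leaves are disjoint, no two geodesics in the support of $\beta q$ cross.

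\subsection{From distances to currents}

We treat hyperbolic metrics and foliations together. Let $p=(q,\eps)\in\QD(\D)\times[0,\infty)$, and put $|p|=(\|q\|+\eps^2)^{1/2}$. We attach to $p$ a family of crosscuts of $\D$, called \emph{walls}, with a measure $m_p$.
\begin{itemize}
\item If $\eps>0$, the walls are the preimages of geodesics under $h_{q/\eps^2}$, and $m_p$ is $\eps$ times the Liouville measure.
\item If $\eps=0$, the walls are the leaves of $q$, and $m_p=m_q$. There are no walls when $p=(0,0)$.
\end{itemize}
The walls through a given point of $\D$ form a null set. Let $d_p(x,y)$ be the mass of the walls separating $x$ from $y$. Let $\Theta(p)$ be the pushforward of $m_p$ to $G$ by the endpoint map. Thus
\begin{align*}
 d_{(q,\eps)}&=\eps\,d_{\rho_{q/\eps^2}},&
 \Theta(q,\eps)&=\eps\,\Liou(\rho_{q/\eps^2})\qquad(\eps>0),\\
 d_{(q,0)}&=i_q,&
 \Theta(q,0)&=\beta q .
\end{align*}
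In both cases $d_p\le2|p|\,d_\sigma$. The map $\Theta$ commutes with pullback by $\Aut(\D)$, and
\begin{equation}\label{eq:homog}
 \Theta(s^2q,s\eps)=s\,\Theta(q,\eps)\qquad(s>0).
\end{equation}

\begin{lemma}\label{lem:tight}
Let $I$ be an open arc with distinct endpoints, and let $\omega(z,I)\ge1/2$. The walls separating $z$ from $I$ in $\overline\D$ have mass at most $2\pi|p|\,(1-\omega(z,I))$.
\end{lemma}

\begin{proof}
Suppose that $\eps>0$. Let $h=h_{q/\eps^2}$, and let $\Pi$ be the half-plane with ideal boundary $h(I)$. The function $v=\eps\,d_\sigma(h(\cdot),\Pi)$ is subharmonic, being a convex function of a harmonic map. It is $2|p|$-Lipschitz and vanishes near each point of $I$. By the Crofton formula, the mass in question is at most $v(z)$. Apply Lemma~\ref{lem:barrier}.

Suppose that $\eps=0$. For a leaf $W$ separating $z$ from $I$, let $U_W$ be its side containing $z$. These sides are totally ordered by inclusion. The leaves $W'$ in the family with $U_{W'}\subsetneq U_W$ separate $z$ from $W$. So their mass is at most $v_{U_W}(z)$, which satisfies the stated bound by Lemma~\ref{lem:barrier}. By the Lindel\"of property, the chain of open sets $U_W$ has a largest element or a cofinal sequence. The bound therefore holds for the whole family.
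\end{proof}

For a wall $W$ that misses $0$, let $\chi_W$ be the indicator function of the component of $\overline\D\setminus\overline W$ not containing $0$. Let $I_W$ be the open arc of $S^1$ on which $\chi_W=1$. For $x,y\in\overline\D$ put
\[
 \langle x,y\rangle_p=\int\chi_W(x)\chi_W(y)\,dm_p(W).
\]
For $x,y\in\D$ this is the Gromov product
\begin{equation}\label{eq:gromov}
 \langle x,y\rangle_p=\tfrac12\bigl(d_p(0,x)+d_p(0,y)-d_p(x,y)\bigr).
\end{equation}
Give $S^1$ its arc length. Let $\Omega_\delta\subset S^1\times S^1$ be the set of pairs at distance at least $\delta$, and let $G_\delta\subset G$ be the corresponding compact set of geodesics. Part (3) below is a form of the familiar relation between currents and cross-ratios.

\begin{lemma}\label{lem:boundary}
Let $|p|\le1$ and $0<\delta<1$.
\begin{enumerate}
\item $m_p\{W:|I_W|\ge\delta\}\le C_\delta$. In particular $\Theta(p)(G_\delta)\le C_\delta$.
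\item For $r<1$ close enough to $1$, depending only on $\delta$,
\[
 \iint_{\Omega_\delta}\bigl|\langle ra,rb\rangle_p-\langle a,b\rangle_p\bigr|\,da\,db\le C_\delta\sqrt{1-r}.
\]
\item Regard $f\in C_c^\infty(G)$ as a symmetric function on $S^1\times S^1$ vanishing near the diagonal. Then
\[
 \int_Gf\,d\Theta(p)=-\frac12\iint\partial_a\partial_bf(a,b)\,\langle a,b\rangle_p\,da\,db .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose finitely many open arcs $J_k$ such that every arc of length $\delta$ contains one of them. Choose points $x_k$ with $\omega(x_k,J_k)\ge1/2$. Almost every wall with $I_W\supset J_k$ separates $0$ from $x_k$ or separates $x_k$ from $J_k$. Now use $d_p\le2d_\sigma$ and Lemma~\ref{lem:tight}.

(2) Put $\tau=\sqrt{1-r}$, and assume $\tau\le\delta/4$. Let $J_a$ be the open arc of radius $\tau$ about $a$. Then $1-\omega(ra,J_a)\le C(1-r)/\tau=C\tau$. Fix $(a,b)\in\Omega_\delta$. By Lemma~\ref{lem:tight}, the walls separating $ra$ from $J_a$ or $rb$ from $J_b$ have mass at most $C\tau$.

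Consider any other wall that misses $0$, $ra$ and $rb$ and has
\[
 \chi_W(ra)\chi_W(rb)\ne\chi_W(a)\chi_W(b).
\]
It has an endpoint in $J_a\cup J_b$, since otherwise the factors on the two sides agree. Also $I_W$ meets both $J_a$ and $J_b$, since otherwise both products vanish. So $|I_W|\ge\delta/2$. For a fixed wall, the pairs $(a,b)$ for which it has an endpoint in $J_a\cup J_b$ have area at most $C\tau$. By (1) and Fubini's theorem, these walls contribute at most $C_\delta\tau$ to the integral.

(3) If $I_W$ has endpoints $a_1,a_2$, then $\iint_{I_W\times I_W}\partial_a\partial_bf=-2f(a_1,a_2)$. Integrate over $W$. Fubini's theorem applies by (1).
\end{proof}

By (1), equivariance and \eqref{eq:homog}, every $\Theta(p)$ is a bounded current. In particular $\beta$ maps $\QD(X)$ into $\ML(X)$.

Let $K=\{p\in\QD(\D)\times[0,\infty):|p|\le1\}$. Give it the topology of locally uniform convergence of $q$ and convergence of $\eps$. By Montel's theorem, $K$ is compact and metrizable. It is invariant under $\Aut(\D)$.

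\begin{prop}\label{prop:cont}
If $p_n\to p$ in $K$, then $\langle\cdot,\cdot\rangle_{p_n}\to\langle\cdot,\cdot\rangle_p$ in $L^1(\Omega_\delta)$ for every $\delta>0$, and $\Theta(p_n)\to\Theta(p)$ in the ordinary weak* topology.
\end{prop}

\begin{proof}
First let $q_n\to q$ locally uniformly, with $\|q_n\|$ bounded. The functions $\log H_n$ are nonnegative and uniformly bounded, by Theorem~\ref{thm:harm} and Lemma~\ref{lem:energy}. By elliptic estimates, any subsequence of $H_n$ has a locally uniform limit point $H'\ge1$, which is bounded and for which $H'\sigma$ solves \eqref{eq:bochner}. The bounded function $f=\log(H/H')$ satisfies $\Delta_\sigma f\ge2(H-H')\ge2f$ wherever $f>0$. The Omori--Yau maximum principle gives $f\le0$, and by symmetry $H'=H$. Hence $\rho_{q_n}\to\rho_q$ locally uniformly. Since $\rho_q$ is complete, the distance functions converge too.

So for fixed $x,y$, the function $(q,\eps)\mapsto d_{(q,\eps)}(x,y)$ is continuous on $\{\|q\|\le1,\ \eps>0\}$. On that set Theorem~\ref{thm:fund} gives
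\[
 |d_{(q,\eps)}(x,y)-d_{(q,0)}(x,y)|\le C\eps\log^2(2+\eps^{-2})\,(1+d_\sigma(x,y)).
\]
The right side tends to $0$ with $\eps$, uniformly in $q$. So the function is also continuous at $\eps=0$.

Thus $d_{p_n}\to d_p$ pointwise, and locally uniformly by the Lipschitz bound. The first assertion follows from \eqref{eq:gromov} and Lemma~\ref{lem:boundary}(2). The second follows from Lemma~\ref{lem:boundary}(3) for smooth test functions, and then from Lemma~\ref{lem:boundary}(1) for continuous ones.
\end{proof}

\subsection{A bounded differential is determined by its lamination}

\begin{theorem}\label{thm:inj}
If $q_1,q_2\in\QD(\D)$ and $\beta q_1=\beta q_2$, then $q_1=q_2$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the common lamination. A nonzero differential has a nonzero lamination, so after scaling we may assume that $0<\|q_j\|\le1$ for $j=1,2$. Write $\langle\cdot,\cdot\rangle_j$ for $\langle\cdot,\cdot\rangle_{(q_j,0)}$.

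Disintegrate $m_{q_j}=\int m_j^g\,d\lambda(g)$, where $m_j^g$ is a probability measure on the leaves of $q_j$ with the same endpoints as $g$. We call these the leaves \emph{over} $g$. We consider only those $g$, forming a set of full measure in the support of $\lambda$, for which both measures are defined. Label the two open arcs bounded by the endpoints of $g$ measurably as $I_g$ and $I_g^*$, with $|I_g|\le\pi$. Put
\begin{gather*}
 \theta_j(z,g)=m_j^g\{W:z\text{ lies on the side of $W$ facing }I_g\},\\
 D(z)=\int|\theta_1(z,g)-\theta_2(z,g)|\,d\lambda(g).
\end{gather*}
Exchanging the labels replaces $\theta_j(z,\cdot)$ by $1-\theta_j(z,\cdot)$ almost everywhere. So $D$ does not depend on the labeling, and the pair $(\phi^*q_1,\phi^*q_2)$ gives the function $D\circ\phi$ for $\phi\in\Aut(\D)$.

We shall twice use the following consequence of the disjointness of leaves.
\begin{itemize}
\item[$(*)$] Suppose that $g\ne g'$ bound disjoint open arcs $J,J'$, and that $W,W'$ are leaves of the same differential over $g,g'$. Then the closed side of $W$ facing $J$ and the closed side of $W'$ facing $J'$ are disjoint in $\D$.
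\end{itemize}

\emph{Step 1: $D$ is bounded.}
A leaf counted by $\theta_j(0,g)$ has $I_W=I_g^*$, so $|I_W|\ge\pi$. By Lemma~\ref{lem:boundary}(1), $\int\theta_j(0,g)\,d\lambda\le C$. Hence $D(0)\le C$, and by equivariance $D\le C$ everywhere.

\emph{Step 2: $D=d_T(u_1,u_2)$ for collapsing maps $u_j$ of $q_j$ into one tree $T$.}
On $Y=\{1,2\}\times\D$ consider the functions
\[
 \chi_{g,t}(j,z)=\mathbf 1\{\theta_j(z,g)>t\}\qquad(0<t<1),
\]
with the measure $d\lambda\,dt$. Two of them with the same $g$ are clearly nested. If $\chi_{g,t}(j,z)=1$, then $z$ lies on the side facing $I_g$ of some leaf of $q_j$ over $g$. If $\chi_{g,t}(j,z)=0$, it lies on the closed side facing $I^*_g$ of some such leaf. Two distinct geodesics that do not cross bound a pair of disjoint arcs. So $(*)$ shows that functions with different $g$ are nested too.

The resulting distance from $(j,z)$ to $(l,z')$ is $\int|\theta_j(z,g)-\theta_l(z',g)|\,d\lambda$. For the leaves of $q_j$ over one geodesic $g$, the sides facing $I_g$ are totally ordered by inclusion. So for $j=l$ this distance is $i_{q_j}(z,z')$. By Step 1 all the distances are finite, and Lemma~\ref{lem:tree} gives $u_1$ and $u_2$. By Section~\ref{sec:trees}, $D$ is subharmonic and $4$-Lipschitz.

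\emph{Step 3: for $0<\delta<1$,}
\begin{equation}\label{eq:stab}
 D(0)\le12\delta+\frac4{\delta^2}\iint_{\Omega_{\delta/2}}\bigl|\langle a,b\rangle_2-\langle a,b\rangle_1\bigr|\,da\,db .
\end{equation}
Let $\nu=|\theta_1(0,\cdot)-\theta_2(0,\cdot)|\,\lambda$. This measure has total mass $D(0)$.

If $g\notin G_\delta$, the leaves counted by $\theta_j(0,g)$ have $|I_W|>2\pi-\delta$. For two such leaves of $q_j$, the arcs $I_W$ meet, so one contains the other. Hence all these leaves separate $0$ from a single arc of length $2\pi-3\delta$. By Lemma~\ref{lem:tight} their mass is at most $3\delta$. Thus $\nu(G\setminus G_\delta)\le6\delta$, and we may assume that $\nu(G_\delta)>0$.

Put $(J_g,J_g^*)=(I_g,I_g^*)$ if $\theta_1(0,g)>\theta_2(0,g)$, and $(J_g,J_g^*)=(I_g^*,I_g)$ if $\theta_1(0,g)<\theta_2(0,g)$. In either case, $0$ lies on the closed side facing $J_g$ of some leaf of $q_1$ over $g$, and on the closed side facing $J_g^*$ of some leaf of $q_2$ over $g$. By $(*)$, for two such geodesics both $J_g\cap J_{g'}$ and $J_g^*\cap J_{g'}^*$ are nonempty. Since the geodesics do not cross, the arcs $J_g$ are totally ordered by inclusion. So those with $g\in G_\delta$ all contain a common open arc $J$ of length $\delta$.

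For $a\ne b$ in $S^1$ we have
\[
 \langle a,b\rangle_j=\int\Bigl[(1-\theta_j(0,g))\,\mathbf 1\{a,b\in I_g\}+\theta_j(0,g)\,\mathbf 1\{a,b\in I_g^*\}\Bigr]d\lambda(g)<\infty .
\]
Therefore, for distinct $a,b\in J$,
\begin{align*}
 \langle a,b\rangle_2-\langle a,b\rangle_1
 &=\int\bigl[\mathbf 1\{a,b\in J_g\}-\mathbf 1\{a,b\in J_g^*\}\bigr]\,d\nu(g)\\
 &\ge\nu(G_\delta)-\nu(G\setminus G_\delta)\ \ge\ D(0)-12\delta .
\end{align*}
The set $(J\times J)\cap\Omega_{\delta/2}$ has area $\delta^2/4$. Integrating over it gives \eqref{eq:stab}.

\emph{Step 4: $D$ vanishes.}
Suppose that $M=\sup D>0$. Choose $\phi_n\in\Aut(\D)$ with $D(\phi_n(0))\to M$. After passing to a subsequence, $\phi_n^*q_j$ converges locally uniformly to some $q_j'$, and $D\circ\phi_n$ converges locally uniformly to a subharmonic function. That function attains its maximum at $0$, so it is the constant $M$.

Let $o_n$ be the midpoint of $[u_1(\phi_n(0)),u_2(\phi_n(0))]$, and put $b_{j,n}=d_T(u_j\circ\phi_n,o_n)$. Let $U$ be the hyperbolic disk of radius $M/10$ about $0$. The maps $u_j$ are $2$-Lipschitz. So for large $n$ and all $z\in U$, the point $o_n$ lies between $u_1(\phi_n(z))$ and $u_2(\phi_n(z))$. That is,
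\[
 b_{1,n}+b_{2,n}=D\circ\phi_n\quad\text{on }U.
\]
Along a further subsequence, $b_{j,n}$ converges uniformly on $U$ to a subharmonic function $b_j$. Since $b_1+b_2=M$, both limits are harmonic.

The functions $b_{j,n}-b_j+\sup_U|b_{j,n}-b_j|$ are then nonnegative and subharmonic, and they tend uniformly to $0$. By Caccioppoli's inequality, $\nabla b_{j,n}\to\nabla b_j$ in $L^2_{\mathrm{loc}}(U)$. Passing to the limit in \eqref{eq:hopf} gives
\[
 q_1'=(\partial_zb_1)^2dz^2=(\partial_zb_2)^2dz^2=q_2'
\]
on $U$, and hence $q_1'=q_2'$ on $\D$.

Now apply \eqref{eq:stab} to the pair $(\phi_n^*q_1,\phi_n^*q_2)$. The two sequences have the same limit, so the integral tends to $0$ by Proposition~\ref{prop:cont}. Thus $M\le12\delta$ for every $\delta\in(0,1)$, a contradiction.

So $u_1=u_2$, and \eqref{eq:hopf} gives $q_1=q_2$.
\end{proof}

\subsection{The extended homeomorphism}

\begin{lemma}\label{lem:uniform}
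Let $p_n=(q_n,\eps_n)$ and $p_n'=(q_n',\eps_n')$ be sequences in $K$. The following are equivalent.
\begin{enumerate}
\item $\|q_n-q_n'\|+|\eps_n-\eps_n'|\to0$.
\item $\|\Theta(p_n)-\Theta(p_n')\|_f\to0$ for every $f\in C_c(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $\Theta$ is injective. The current $\alpha=\Theta(q,\eps)$ has full support exactly when $\eps>0$. In that case, \eqref{eq:box} shows that $\eps$ is the unique positive solution of $e^{-\alpha(Q)/\eps}+e^{-\alpha(Q^\perp)/\eps}=1$, and then $q$ is determined because $\Liou$ is injective. If $\eps=0$, then $q$ is determined by Theorem~\ref{thm:inj}.

Consider all subsequential limits $(p,p')\in K\times K$ of $(\phi_n^*p_n,\phi_n^*p_n')$, over all sequences $\phi_n\in\Aut(\D)$. We have $\|q\|=\frac14\sup_\phi|\phi^*q(0)|$, and $K$ is compact. So (1) holds if and only if $p=p'$ for every such limit. By equivariance, compactness and Proposition~\ref{prop:cont}, (2) holds if and only if $\Theta(p)=\Theta(p')$ for every such limit. These conditions agree because $\Theta$ is injective.
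\end{proof}

\begin{theorem}\label{thm:cone}
For the norm topology on $\QD(X)$ and the uniform weak* topology on currents,
\[
 \Theta\colon\QD(X)\times[0,\infty)\longrightarrow\bigl(\R_{>0}\cdot\Liou(\Teich(X))\bigr)\cup\ML(X)
\]
is a homeomorphism. It maps $\QD(X)\times\{0\}$ onto $\ML(X)$.
\end{theorem}

\begin{proof}
Both spaces are metrizable, so we may argue with sequences. By Lemma~\ref{lem:uniform} and \eqref{eq:homog}, $\Theta$ is continuous, and it is an embedding on each set where $|p|$ is bounded.

We claim that $|p_n|$ is bounded whenever $\Theta(p_n)$ converges. If not, pass to a subsequence with $|p_n|\to\infty$. By \eqref{eq:homog} there are $\hat p_n$ with $|\hat p_n|=1$ and $\Theta(\hat p_n)=\Theta(p_n)/|p_n|\to0$. Lemma~\ref{lem:uniform}, with $p_n'=(0,0)$, gives $|\hat p_n|\to0$, a contradiction. The claim follows, and so $\Theta$ is an embedding.

Since $\Phi$ is bijective, the image of $\{\eps>0\}$ is $\R_{>0}\cdot\Liou(\Teich(X))$. It remains to realize a given $\lambda\in\ML(X)$. By Theorem~\ref{thm:BS}, there are $\rho_n\in\Teich(X)$ and $t_n\to0$ with
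\[
 \lambda=\lim t_n\Liou(\rho_n)=\lim\Theta\bigl(t_n^2\Phi(\rho_n),t_n\bigr).
\]
By the claim, the differentials $t_n^2\Phi(\rho_n)$ are bounded in norm. A subsequence converges locally uniformly to a bounded $\Gamma$-invariant differential $q$. Proposition~\ref{prop:cont} and \eqref{eq:homog} give $\lambda=\Theta(q,0)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Proposition~\ref{prop:ends} with the restriction of Theorem~\ref{thm:cone} to $\eps=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $s\in\R_{>0}$ act on pairs by $(q,\eps)\mapsto(s^2q,s\eps)$ and on currents by multiplication. The homeomorphism of Theorem~\ref{thm:cone} is equivariant, so it descends to a homeomorphism of the quotients after the origins are removed.

The projection of $\Cb(X)\setminus\{0\}$ to its quotient is an open map. So the quotient of the target is $\overline{\Teich^{\mathrm{Th}}}(X)$ with its subspace topology. The quotient of the source is homeomorphic to the closed unit ball of $\QD(X)$ by
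\[
 [q,\eps]\longmapsto\frac{q}{\eps^2+\|q\|},
\]
whose inverse is $q\mapsto[q,(1-\|q\|)^{1/2}]$.

We obtain a homeomorphism $\overline{\Teich^{\mathrm{Th}}}(X)\to\overline{\Teich^{\mathrm{harm}}}(X)$. A point $\rho\in\Teich(X)$ corresponds to $[\Phi(\rho),1]$, so it is sent to $\psi(\rho)$. For $\|q\|=1$, the class of $\beta q$ corresponds to $[q,0]$, so it is sent to $q$.
\end{proof}

\end{document}
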